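# The rigid analytical regulator and Milnor $K$-theory of varieties over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pál related the rigid analytical regulator on $K_2$ of an elliptic curve over a rational function field to the derivative of its $\infty$-adic $L$-function. We prove such a formula for the cohomology, in every degree, of every smooth projective variety over a global function field, for all Artin twists and all orders of vanishing. In the middle degree we also prove an integral refinement of Rubin–Stark and Gross type.

## 1. Introduction

**Motivation 1.1.** The conjectures of Gross [12] and Rubin [22] describe derivatives of abelian $L$-functions in terms of units. Over function fields Hayes [13] settled the case of the first derivative, and Burns [3] the general case. Pál [21, Theorem 1.10] found an analogue of Hayes's theorem for $K_2$. Let $E$ be an elliptic curve over a rational function field with split multiplicative reduction at $\infty$, and let $\chi$ be a non-trivial character which splits at $\infty$. He constructed an element $\kappa_E(\chi)$ whose rigid analytical regulator is
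$$\{\kappa_E(\chi)\}=L(E,q^{-1})\,\mathcal L_{\mathfrak m}(E,\chi)'.$$

Kondo and Yasuda constructed the expected number of elements in $K_2$ of an elliptic curve over any global function field [18]. They also related boundaries of elements on Drinfeld modular varieties to $L$-values [19]. Besser and Raskind [2] proposed regulators of Pál's type for totally degenerate varieties over $p$-adic fields.

The elements in [18], [19] and [21] come from modular units. We obtain ours by counting complete intersections over large finite fields, which works on any variety.

**Notation 1.2.** Let $F$ be the function field of a smooth projective geometrically connected curve $X$ over $\mathbb F_q$, of characteristic $p$. Let $Y$ be a smooth projective geometrically connected variety over $F$ of dimension $d\ge1$, and put $n=d+1$. Fix disjoint non-empty finite sets of places $S,T$ and a smooth projective model $f:V\to U=X-S$ of $Y$. Let $V_T$ be the union of the fibres over $T$.

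Cohomology is étale unless marked $\mathcal M$ for motivic, and $\mathbb Z/p^a(n)=W_a\Omega^n_{\log}[-n]$. The letter $\ell$ denotes any prime, **including $p$**.

An element of $K_n^M(F(Y))$ extends to a motivic class on a dense open $V^0\subset V$. It therefore has a class in $\varinjlim_{V^0}H^n(V^0,\mathbb Z_\ell(n))$. Let $\mathcal K(Y)$ be the group of elements whose class comes from $H^n(V,V_T;\mathbb Z_\ell(n))$ for every $\ell$. This is the analogue of the group of $S$-units congruent to $1$ modulo $T$.

The tame symbols of an element of $\mathcal K(Y)$ along the divisors of $V$ are divisible by every integer. In particular $\mathcal K(Y)\subset K_2(Y)$ when $Y$ is a curve.

**Definition 1.3.** Let $\mathcal F$ be a finitely generated field of transcendence degree $m$ over $\mathbb F_q$. A *flag* $P$ of $\mathcal F$ is a sequence of $m$ discrete valuations, the first on $\mathcal F$ and each further one on the preceding residue field, each lowering the transcendence degree by one. Let $\deg(P)$ and $\phi_P$ be the degree and the geometric Frobenius of the last residue field. Iterating tame symbols and Kato's residue maps [16] gives
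$$\partial_P:K^M_m(\mathcal F)\to\mathbb Z,\qquad \operatorname{inv}_P:H^{m+1}(\mathcal F,\mathbb Z/N(m))\to\mathbb Z/N.$$
We fix the sign by requiring $\operatorname{inv}_P(\psi\cup\kappa)=\psi(\phi_P)\partial_P(\kappa)$ for characters $\psi$ of $\operatorname{Gal}(\overline{\mathbb F}_q|\mathbb F_q)$.

A flag of $F(Y)$ *lies over* a place $v$ if its first valuation induces $v$ on $F$. The map $\operatorname{inv}_P$ factors through the completion at this valuation, which contains $F_v$. Let $\operatorname{rec}_v$ be the reciprocity map, sending uniformizers to geometric Frobenius elements. Define the *regulator* $\{\kappa\}_P$ by
$$\psi(\operatorname{rec}_v\{\kappa\}_P)=\operatorname{inv}_P(\psi\cup\kappa)\qquad\text{for all $N$ and all }\psi\in H^1(F_v,\mathbb Z/N).$$
By local class field theory this determines an element of the profinite completion of $F_v^*$. Its valuation is $\deg(P)\partial_P(\kappa)/\deg(v)$, so it lies in $F_v^*$.

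A *chain* is a finite combination $\xi=\sum m_PP$ of flags lying over $S$. Write $G_S=\pi_1^{ab}(U)$ additively and put
$$\operatorname{Reg}_\xi(\kappa)=\sum m_P\operatorname{rec}_v\{\kappa\}_P\in G_S,$$
where $v$ is the place under $P$. Let $\deg:G_S\to\widehat{\mathbb Z}$ send the geometric Frobenius $\phi_x$ to $\deg(x)$. Then $\deg\operatorname{Reg}_P=\deg(P)\partial_P$.

Let $\mathcal U(Y)$ be the quotient of $\mathcal K(Y)$ by the common kernel of all the $\partial_P$. These definitions also apply to $Y_L$, for any finite extension $L|F$ unramified outside $S$.

**Proposition 1.4.** *Let $E$ be an elliptic curve with split multiplicative reduction at $\infty$, and let $z$ be the coordinate of its Tate uniformization. Let $P$ consist of the Gauss valuation on $|z|=1$ followed by the order at $z=0$. Then $\{\cdot\}_P$ is the rigid analytical regulator of [21] on $K_2(E)$, up to a universal sign.*

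**Definition 1.5.** To treat cohomology in every degree, let $V'\to U$ be smooth and projective with generic fibre $Y'$. Assume that $V$ is cut out in $V'$ by $\dim Y'-d$ relatively ample divisors. The basic case is $Y'=Y$. By Bertini's theorem every smooth projective geometrically connected $Y'$ and every $1\le d\le\dim Y'$ occur, for $S$ large enough.

Let $L|F$ be a finite Galois extension unramified outside $S$, with group $\Gamma$. Let $\chi$ be an absolutely irreducible representation of $\Gamma$ over a number field $K$ with ring of integers $\Delta$. For a closed point $x$ of $U$ put
$$P_x(t)=\det\big(1-t\phi_x\mid H^d(Y'_{\overline F},\mathbb Q_\ell)\otimes\chi\big)\in\Delta[t]\qquad(\ell\ne p).$$
For a homomorphism from $G_S$ to a finite abelian group $G$ put
$$\mathcal L^G(Y',\chi,t)=\prod_{x\in U}P_x(\phi_xt^{\deg x})^{-1}\prod_{x\in T}P_x(\phi_x(qt)^{\deg x}).$$
By Proposition 4.3 this lies in $\Delta[G][t]$. For trivial $G$ we write $L(Y',\chi,t)$.

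The values at $t=1$ define $\mathcal L(Y',\chi)\in\Delta[[G_S]]$. For a continuous homomorphism $\lambda:G_S\to\mathbb Z_p$, let $\mathcal L_\lambda(s)\in(K\otimes\mathbb Q_p)[[s]]$ be its image under $g\mapsto(1+s)^{\lambda(g)}$.

Call an element of $\mathcal U(Y_L)\otimes\mathbb Q$ *negligible* if it has the same residues as the tame boundary of a rational combination of symbols on $(n+1)$-dimensional subvarieties of $V'_L$. Residues are compared at all flags of all $n$-dimensional subvarieties. When $Y'=Y$, only $0$ is negligible.

Choose an idempotent $e_\chi$ with $K[\Gamma]e_\chi\cong\chi$. Let $\mathcal U(Y',\chi)$ be the $e_\chi$-part of the quotient of $\mathcal U(Y_L)\otimes K$ by the span of the negligible elements.

**Theorem 1.6.** *Write $L(Y',\chi,t)=c(t-1)^r+O((t-1)^{r+1})$ with $c\in K^*$.*

*(i) The space $\mathcal U(Y',\chi)$ has dimension $r$. Each linear form on it is $\deg\operatorname{Reg}_\xi$ for a chain $\xi$ of $Y_L$ with coefficients in $K$.*

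*(ii) Let $\kappa_1,\dots,\kappa_r\in e_\chi(\mathcal K(Y_L)\otimes K)$ represent a basis, and let the chains $\xi_1,\dots,\xi_r$ represent the dual basis. Then for every $\lambda$,*
$$\mathcal L_\lambda(s)=c\,\det\big(\lambda(\operatorname{Reg}_{\xi_j}\kappa_i)\big)_{i,j}\,s^r+O(s^{r+1}).$$

The remaining degrees need no new theorem. Degree $0$ is the classical case. In degrees above $\dim Y'$ the $L$-polynomial is congruent to $1$ modulo $q$, so it does not vanish at $t=1$.

Enlarging $S$ loses nothing either. Suppose $Y'$ has good reduction at a place and $\chi,\lambda$ are unramified there. Restoring its Euler factor multiplies both leading terms by the same non-zero constant.

**Definition 1.7.** For the integral statement take $Y'=Y$, $\chi=1$ and $\Gamma$ abelian. Let $v_1,\dots,v_r\in S$, with $r\geq1$, split completely in $L$. They need not be distinct, and we assume that they do not exhaust $S$.

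Let $\xi_j$ be an integral chain of $Y$ over $v_j$. Having chosen a place of $L$ above each of these places, we regard $\xi_j$ as a chain of $Y_L$. It has a class $[\xi_j]\in H^d(Y_{\overline F},\mathbb Z_\ell)$, defined in 2.2. Assume that the classes belonging to any one place are linearly independent over $\mathbb Q_p$. Call $\ell$ *regular* if:

- (R1) either $\ell=p$ or $H^d(Y_{\overline F},\mathbb Z_\ell)$ is torsion-free;
- (R2) the classes belonging to any one place are part of a basis of $H^d(Y_{\overline F},\mathbb Z_\ell)/\text{torsion}$.

Almost all primes are regular (Remark 5.4), and the condition does not involve $L$. Let $R$ be obtained from $\mathbb Z$ by inverting the others. Put $\mathcal U=\mathcal U(Y_L)\otimes R$, and let ${}^*$ denote the $R[\Gamma]$-dual. Rubin's lattice is
$$\textstyle\bigcap^r\mathcal U=(\bigwedge^r\mathcal U^*)^*\subset\bigwedge^r_{\mathbb Q[\Gamma]}(\mathcal U\otimes\mathbb Q).$$

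A homomorphism $\rho:\mathcal U\to H\otimes R$ to an abelian group defines an element of $\mathcal U^*\otimes H$ by $u\mapsto\sum_\sigma\sigma^{-1}\otimes\rho(\sigma u)$. Hence $r$ such homomorphisms define
$$\textstyle\rho_1\wedge\dots\wedge\rho_r:\bigcap^r\mathcal U\to R[\Gamma]\otimes H^{\otimes r}.$$
If $\Gamma=G/H$ with $G$ finite abelian and $J=\ker(R[G]\to R[\Gamma])$, we map the target to $J^r/J^{r+1}$ by sending each $h\in H$ to $h-1$.

**Theorem 1.8.** *There is an element $\epsilon\in\bigcap^r\mathcal U$ with the following properties.*

*(i) The element $(\bigwedge_j\deg\operatorname{Reg}_{\xi_j})(\epsilon)$ is the coefficient of $(t-1)^r$ in $\mathcal L^\Gamma(Y,1,t)$.*

*(ii) Let $M\supset L$ be any finite abelian extension of $F$ unramified outside $S$. Put $G=\operatorname{Gal}(M|F)$ and $H=\operatorname{Gal}(M|L)$. Then the $\operatorname{Reg}_{\xi_j}$ induce maps $\mathcal U\to H\otimes R$, we have $\mathcal L^G(Y,1,1)\in J^r$, and*
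$$\mathcal L^G(Y,1,1)\equiv(\operatorname{Reg}_{\xi_1}\wedge\dots\wedge\operatorname{Reg}_{\xi_r})(\epsilon)\pmod{J^{r+1}}.$$

We return to arbitrary $\Gamma$ and $\chi$. As in [21], let $G_\infty$ be the Galois group of the maximal abelian extension unramified outside a place $\infty$. For $\theta$ in the augmentation ideal of $\Delta[[G_\infty]]$, let $\theta'\in G_\infty\otimes\Delta$ be its class modulo the square of that ideal.

**Corollary 1.9.** *Suppose that $\{\infty\}\subsetneq S$ and that $\infty$ splits completely in $L$. Let $P$ be a flag of $Y$ over $\infty$ with $[P]\neq0$ in $H^d(Y_{\overline F},\mathbb Q_p)$. Then the image $\mathcal L_\infty(Y,\chi)$ of $\mathcal L(Y,\chi)$ in $\Delta[[G_\infty]]$ has augmentation zero, and there is a $\kappa\in\mathcal K(Y_L)\otimes K$ with*
$$\{\kappa\}_P=\mathcal L_\infty(Y,\chi)'\quad\text{in }F_\infty^*\otimes K.$$

Every product of elliptic curves with split multiplicative reduction at $\infty$ has such a flag, and for it Theorem 1.8 holds with $R=\mathbb Z$ (Example 2.3).

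For $Y=E$, the auxiliary Euler factors only multiply the derivative by an element of $K^*$. So we obtain Pál's theorem without the possibly vanishing factor $L(E,q^{-1})$, over every $F$, and for trivial and non-abelian $\chi$ as well.

**Remark 1.10.** For $d\ge2$ one would like these elements to come from $H^n_{\mathcal M}(Y_L,\mathbb Q(n))$, as Parshin's conjecture predicts. We do not prove this. We show that their classes extend over $V_L$ in $\ell$-adic cohomology for every $\ell$, so their tame symbols are infinitely divisible. Nor do we prove that the kernel of $\mathcal K(Y)\to\mathcal U(Y)$ is torsion. The theorems above depend on neither assertion.

**Contents 1.11.** Chapter 2 expresses the regulator through étale duality. Chapter 3 proves an analogue of Dirichlet's unit theorem. Chapter 4 writes the $L$-functions as determinants, and Chapter 5 deduces the main results. The construction of symbols used in Chapter 3 is independent of the rest and occupies Chapter 6.

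## 2. The regulator and étale homology

**Notation 2.1.** Let $Z$ be a separated scheme of finite type over $\mathbb F_q$, and let $\overline Z$ be its base change to $\overline{\mathbb F}_q$. Put
$$H_a(Z,\mathbb Z/N)=\operatorname{Hom}(H_c^{a+1}(Z,\mathbb Z/N),\mathbb Z/N).$$
These groups are finite. Coefficients in $\mathbb Z_\ell$ and $\mathbb Q_\ell$ are defined by passing to the limit. We use the following results, valid for all $N$.

(a) If $Z$ is smooth of pure dimension $m$, cup product identifies $H_a(Z,\mathbb Z/N)$ with $H^{2m-a}(Z,\mathbb Z/N(m))$. At generic points, the boundary maps of the localization sequences are Kato's residue maps up to universal signs [15].

(b) There are cycle maps $CH_0(Z,a)\to H_a(Z,\mathbb Z/N)$, compatible with localization and proper push-forward [9]. For $Z$ as in (a), $CH_0(Z,m)=H^m_{\mathcal M}(Z,\mathbb Z(m))$. At a generic point this group is $K^M_m$, and the cycle map is the Galois symbol.

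(c) For smooth $Z$ and $a\le m$, the map $H^a_{\mathcal M}(Z,\mathbb Z/N(m))\to H^a(Z,\mathbb Z/N(m))$ is bijective [10], [23].

*Proof of Proposition 1.4.* Compare the third chapter of [20]. The fields $F(E)$ and $F_\infty(z)$ have the same completion at the Gauss valuation. Let $g,h\in F_\infty(z)^*$. Kato's residue maps form a complex on the local ring of $\mathcal O_\infty[z]$ at the origin of the special fibre [16]. Applied to the classes $\psi\cup\{g,h\}$, this gives
$$\{g,h\}_P^{\pm1}=\prod_{|x|<1}\{g,h\}_x.$$
The right side is the rigid analytical regulator, by [21, Theorem 1.3(i)].

A meromorphic function is the product of a rational function and a function which is holomorphic and arbitrarily close to $1$ on $|z|=1$. The rigid analytical regulator is continuous for this approximation, by [21, Theorem 1.3(ii)]. So is $\operatorname{inv}_P(\psi\cup\cdot)$ for fixed $\psi$, because elements of the completion close to $1$ are norms from the cyclic extension defined by $\psi$. $\square$

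**Definition 2.2.** Let $P$ lie over $v\in S$. Extend $V$ to a normal projective model $\mathcal Y\to X$. Repeatedly blowing up the centre of the first valuation of $P$ makes it a component of $\mathcal Y_v$, by Zariski's lemma.

The rest of the flag then defines a homomorphism $H_{d-1}(\mathcal Y_v,\mathbb Z/N)\to\mathbb Z/N$, that is, a class in $H^d(\mathcal Y_v,\mathbb Z/N)$. Let $\delta_P\in H^n_c(V,\mathbb Z/N)$ be its coboundary. Let $[P]\in H^d(Y_{\overline F},\mathbb Z/N)$ be its specialization along a fixed place of $\overline F$ above $v$. This class is invariant under the decomposition group.

Neither class changes under further blowing up. We extend both to chains and to $\mathbb Z_\ell$-coefficients. By 2.1(a) we can choose their common sign so that
$$\operatorname{inv}_P(y)=\langle y,\delta_P\rangle\qquad\text{for }y\in H^{n+1}(V,\mathbb Z/N(n)).\tag{2.2.1}$$

**Example 2.3.** For the flag of Proposition 1.4 we may use the Weierstrass model. The class on the special fibre is that of the loop of the nodal cubic. Hence $\pm[P]$ is the class of the covering $\mathbb G_m/q_E^{N\mathbb Z}\to\mathbb G_m/q_E^{\mathbb Z}$, where $q_E$ is the Tate period. This covering is geometrically connected, so $[P]$ is primitive for every $\ell$.

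On a product of $d$ such curves, take the Gauss valuation followed by the orders at $z_1=0,\dots,z_d=0$. By the Künneth formula its class is, up to sign, the tensor product of the $d$ classes above. It is again primitive. The cohomology of an abelian variety is torsion-free, so all primes are regular.

## 3. A unit theorem for Milnor $K$-theory

Fix $\ell$. Let $W_a(Z)$ be the dual of the generalized eigenspace for the eigenvalue $1$ of the geometric Frobenius $\Phi$ on $H^a_c(\overline Z,\mathbb Q_\ell)$. These spaces have localization sequences. The next lemma is the usual weight complex argument, as in [11].

**Lemma 3.1.** *(i) Frobenius acts trivially on $W_a(Z)$, and $\dim W_a(Z)$ is independent of $\ell$.*

*(ii) We have $W_a(Z)=0$ in each of these cases: $a>\dim Z$; $Z$ is smooth and projective and $a>0$; $Z$ is smooth of pure dimension $m$, is covered by $k$ affine opens, and $a\le m-k$.*

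*(iii) For fixed $a$, the group $H_a(Z,\mathbb Z_\ell)$ is torsion-free for almost all $\ell$.*

*Proof.* By [5], a compactification of $Z$ and its boundary have compatible proper hypercoverings by smooth projective varieties $Z_i$. Let $C$ be the resulting shifted mapping cone formed with the groups $H^0(Z_i,\mathbb Z)$.

By descent there is a map $C\otimes\mathbb Z_\ell\to R\Gamma_c(\overline Z,\mathbb Z_\ell)$. The cohomology of its cone is built from the groups $H^b(\overline Z_i,\mathbb Z_\ell)$ with $b>0$ and the groups $H^0(\overline Z_i,\mathbb Z_\ell)/H^0(Z_i,\mathbb Z_\ell)$. Only finitely many contribute in each degree.

On each of these groups $1-\Phi$ is rationally bijective, by the Riemann hypothesis (for $\ell=p$ see [14], [17]). It is bijective for almost all $\ell$. Indeed, its determinant is a non-zero integer independent of $\ell\ne p$, and the group is almost always torsion-free [7].

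Thus $W_a(Z)$ is dual to $H^a(C)\otimes\mathbb Q_\ell$, and $H^a_c(Z,\mathbb Z_\ell)=(H^a(C)\oplus H^{a-1}(C))\otimes\mathbb Z_\ell$ for almost all $\ell$. This gives (i) and (iii).

In (ii) we may now choose $\ell$. The first case follows from $p$-cohomological dimension, the second from weights, and the third from Artin's vanishing theorem and Poincaré duality. $\square$

It follows that $H_m(Z,\mathbb Q_\ell)=W_m(Z)$ if $\dim Z\le m$. For a function field $\mathcal F$ of transcendence degree $m$, let $W_a(\mathcal F)$ be the direct limit over the dense opens of a model. It vanishes for $a\ne m$. For a smooth model $Z$, localization gives an exact sequence
$$0\to W_m(Z)\to W_m(\mathcal F)\to\bigoplus_{\operatorname{codim}x=1}W_{m-1}(\mathbb F_q(x)).\tag{3.1.1}$$
Let $\mathcal X(\mathcal F)$ be the quotient of $K^M_m(\mathcal F)\otimes\mathbb Q$ by the common kernel of the $\partial_P$.

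**Proposition 3.2.** *The cycle map induces an isomorphism $\mathcal X(\mathcal F)\otimes\mathbb Q_\ell\cong W_m(\mathcal F)$.*

*Proof.* The case $m=0$ is clear. The residues $\partial_P$ are also defined on $W_m(\mathcal F)$, compatibly with symbols.

We first make an observation. Let $Z$ be smooth and projective of dimension $m$. Let $y$ be a sum of classes, each defined outside some simple normal crossings divisor of $Z$. *If $\partial_Py=0$ for all flags $P$ of smooth subvarieties of $Z$, then $y=0$.* Indeed, $y$ has non-zero residues only along smooth divisors, and those residues are sums of the same kind. They vanish by induction on $m$. So $y\in W_m(Z)=0$ by (3.1.1).

Now let $y\in W_m(\mathcal F)$. By [5] there is a finite extension $\mathcal F'$ with a smooth projective model $Z$ on which the pull-back $y'$ is defined outside a simple normal crossings divisor $D$. After extending the constants and blowing up strata, every non-empty intersection of components of $D$ is geometrically irreducible over the constant field. The push-forward of $y'$ is $[\mathcal F':\mathcal F]y$.

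Each residue of $y'$ is a multiple of a residue of $y$. So the observation shows that $W_m(\mathcal F)\to\prod_P\mathbb Q_\ell$ is injective. Hence the map in the statement is well defined. It is injective because $(\prod_P\mathbb Q)\otimes\mathbb Q_\ell\to\prod_P\mathbb Q_\ell$ is.

The residues of $y'$ at flags of strata of $D$ are alternating in the components, and they sum to zero on each one-dimensional stratum. They therefore form a $\mathbb Q_\ell$-combination of cycles in the sense of 6.1. By Theorem 6.2 and the observation, $y'$ becomes a $\mathbb Q_\ell$-combination of symbols after a finite extension of constants. Taking norms proves surjectivity. $\square$

**Theorem 3.3.** *The group $\mathcal U(Y)$ is free of finite rank, and the residues at flags over $S$ separate its elements. For every $\ell$,*
$$\mathcal U(Y)\otimes\mathbb Z_\ell=H^n(V,V_T;\mathbb Z_\ell(n))/\mathrm{torsion},\qquad \big((\mathcal U(Y)\otimes\mathbb Q)/\mathrm{negligible}\big)\otimes\mathbb Q_\ell=W_n(V').$$

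*Proof.* Let $\mathcal X(V)$ be the kernel of $\mathcal X(F(Y))\to\bigoplus_x\mathcal X(\mathbb F_q(x))$, where $x$ runs over the points of codimension one of $V$. By Proposition 3.2 and (3.1.1),
$$\mathcal X(V)\otimes\mathbb Q_\ell=W_n(V)=H^n(V,\mathbb Q_\ell(n)).$$
Since $\dim V_T<n$, the groups $H^a(V_T,\mathbb Z_\ell(n))$ are finite, and they are zero for almost all $\ell$, by weights and [7].

Let $\kappa\in H^n_{\mathcal M}(V^0,\mathbb Z(n))$ represent an element of $\mathcal X(V)$. Its boundary in $H_{n-1}(V-V^0,\mathbb Z_\ell)$ is torsion. By Lemma 3.1(iii), one integer kills these boundaries for all $\ell$. So a multiple of $\kappa$ lies in $\mathcal K(Y)$, and $\mathcal U(Y)\otimes\mathbb Q=\mathcal X(V)$. As the $\partial_P$ are integral, $\mathcal U(Y)$ is a lattice.

If a flag does not lie over $S$, its first valuation has a centre on $V$, since $f$ is proper. Its residue then vanishes on $H^n(V,\mathbb Z_\ell(n))$. This proves the separation claim.

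For the first equality it remains to prove injectivity modulo $\ell$. Suppose that the class of $\kappa\in\mathcal K(Y)$ is $\ell y$ modulo torsion. Then $\ell^a\kappa$ has class $\ell^{a+1}y$ on some $V^0$, for some $a$. By 2.1(c) in degree $n$, we can write $\ell^a\kappa=\ell^{a+1}\kappa'$ in $H^n_{\mathcal M}(V^0,\mathbb Z(n))$.

The difference between $y$ and the class of $\kappa'$ is killed by $\ell^{a+1}$. It is therefore the Bockstein of a class of degree $n-1$, which is motivic by 2.1(c). After changing $\kappa'$ by $\ell^{a+1}$-torsion, its class is $y$. At every other prime the class of $\kappa'$ is $\ell^{-1}$ times that of $\kappa$. Thus $\kappa'\in\mathcal K(Y)$, and $\kappa=\ell\kappa'$ in $\mathcal U(Y)$.

Finally, the niveau spectral sequence for $W_*(V')$ has only one non-zero row. By Proposition 3.2 this row is the Gersten complex of the groups $\mathcal X(\mathbb F_q(x))$, tensored with $\mathbb Q_\ell$. So the negligible elements span the kernel of $W_n(V)\to W_n(V')$. This map is onto, because $W_n(V'-V)=0$ by Lemma 3.1(ii). $\square$

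## 4. The $L$-functions as determinants

In this chapter $f:V\to U$ is any smooth projective morphism and $d$ is any cohomological degree. So the results also apply to $V'$.

**Lemma 4.1.** *The specialization maps of $R^bf_*\mathbb Q_p$ from closed points to the generic point are injective, for every $b$.*

*Proof.* Let $A=\overline{\mathbb F}_q[[\pi]]$ be a completed local ring of $\overline U$, and put $\mathcal A=W(\overline{\mathbb F}_q)[[\pi]]$. The modules $M^b=H^b_{\rm cris}(V_A/\mathcal A)[1/p]$ are finitely generated and carry a connection. They are therefore free, and so they commute with base change [1, §7].

By proper base change, a class $y$ in the special stalk comes from $H^b(V_A,\mathbb Q_p)$. Hence it has an image in $M^b$. Over an algebraically closed field, $p$-adic étale cohomology injects into crystalline cohomology and spans its part of slope zero [14, II.5].

If $y\ne0$, its image in $M^b/\pi M^b$ is thus non-zero. So its image in $M^b$ stays non-zero after base change along the injection $\mathcal A\to W(\overline{\operatorname{Frac}A})$. Hence $y$ is non-zero in the generic stalk. $\square$

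**Definition 4.2.** Put $X^\circ=X-T$ if $\ell\neq p$, and $X^\circ=X$ if $\ell=p$. Let $j:U\cap X^\circ\to X^\circ$ be the inclusion.

Let $\mathcal D$ be the quotient of $R^df_*\mathbb Z_\ell\otimes\mathbb Q_\ell/\mathbb Z_\ell$ by its subsheaf of sections with finite support. That subsheaf is zero for $\ell\ne p$, and finite for $\ell=p$ by Lemma 4.1.

For a finitely generated $\mathbb Z_\ell$-module $N$ on which $\pi_1(U)$ acts through a finite quotient, put
$$B(N)=H^1\big(\overline{X^\circ},j_!\mathcal Hom(N,\mathcal D)\big)^\vee,$$
where ${}^\vee$ is the Pontryagin dual. We let $\Phi$ act by transposition.

**Proposition 4.3.** *Let $\Lambda=\mathcal O[G]$, where $\mathcal O$ is the ring of integers of a finite extension of $\mathbb Q_\ell$ and $G$ is finite abelian. Suppose that $N$ is free over $\Lambda$ and that $\pi_1(U)$ acts $\Lambda$-linearly.*

*(i) The $\Lambda$-module $B(N)$ is finitely generated and projective, and $B(N\otimes_\Lambda N')=B(N)\otimes_\Lambda N'$ for every finitely generated $N'$.*

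*(ii) The $L$-function of $H^d\otimes\operatorname{Hom}_\Lambda(N,\Lambda)$, modified at $S$ and $T$ as in 1.5, equals*
$$u_N(t)\det{}_\Lambda(1-t\Phi\mid B(N)).$$
*Here $u_N=1$ if $\ell\ne p$. If $\ell=p$, then $u_N$ is a unit in the ring $\Lambda\langle t\rangle$ of series whose coefficients tend to zero. It commutes with change of $\Lambda$.*

*Proof.* The sheaf $\mathcal D$ is divisible, so $\mathcal Hom(-,\mathcal D)$ is exact. The group $H^0$ of $j_!\mathcal Hom(N,\mathcal D)$ vanishes, as $S\ne\emptyset$ and there are no sections with finite support. The group $H^2$ vanishes too: for $\ell\ne p$ the curve is affine, and for $\ell=p$ it has cohomological dimension at most one.

So $B$ is an exact functor. It therefore commutes with $\otimes_\Lambda N'$, and $B(N)$ is flat. Finite generation follows from the finiteness theorems of étale cohomology. This proves (i).

For $\ell\neq p$, part (ii) is Grothendieck's trace formula, applied to each character of $G$, together with the Gysin sequence for $T\subset U$.

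For $\ell=p$ we use the theorem of Emerton and Kisin [6]. For a lisse sheaf of free modules over a local factor $(\Lambda_0,\mathfrak m)$ of $\Lambda$, it says that the $L$-function divided by the alternating determinant on $R\Gamma_c$ lies in $1+\mathfrak m t\Lambda_0\langle t\rangle$. By excision this also holds for flat constructible sheaves.

Apply it to the Tate module of $\mathcal Hom(N,\mathcal D)$. Its only cohomology group is the dual of $B(N)$, in degree one. By Lemma 4.1, [14] and [17], its Euler factors are the slope zero parts of ours.

It remains to show that the other factors form a unit. The positive slopes are at least $1/b$, where $b$ is the Betti number. So in the Euler product of the parts of positive slope, the coefficient of $t^k$ is divisible by $p^{\lceil k/b\rceil}$. This product and the factors at $T$ therefore lie in $1+pt\Lambda\langle t\rangle$.

Finally, $u_N$ is a quotient of two series which commute with change of $\Lambda$. $\square$

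## 5. An analogue of Hayes's theorem in every dimension

**Notation 5.1.** We return to the setting of the introduction. The fundamental group acts on a group ring by right multiplication by inverses. Put $B_L=B(\mathbb Z_\ell[\Gamma])$; this is the module $B(\mathbb Z_\ell)$ of $Y_L$. Put $\Psi=1-\Phi$. By the Hochschild–Serre spectral sequence,
$$\ker(\Psi|B_L)=H^2(X_L^\circ,j_!\mathcal D)^\vee,\qquad \operatorname{coker}(\Psi|B_L)=H^1(X_L^\circ,j_!\mathcal D)^\vee.$$

A chain $\xi$ of $Y_L$ gives a map from $\mathbb Q_\ell/\mathbb Z_\ell$ to the sections of $j_*\mathcal D/j_!\mathcal D$, by means of the classes $[P]$. Taking coboundaries and dualizing, we get
$$x_\xi:\operatorname{coker}\Psi\to\mathbb Z_\ell.$$

Let $\pi_1(U_L)\to H$ be a homomorphism to a finite abelian group, and let $I_H\subset\mathbb Z_\ell[H]$ be the augmentation ideal. Apply the functor $B$ of $Y_L$ to
$$0\to H\otimes\mathbb Z_\ell\to\mathbb Z_\ell[H]/I_H^2\to\mathbb Z_\ell\to0.$$
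The snake lemma for $\Psi$ then gives $\beta_H:\ker\Psi\to\operatorname{coker}\Psi\otimes H$.

Passing to the limit gives $\beta_\lambda:\ker\Psi\to\operatorname{coker}\Psi$ for a $\mathbb Z_\ell$-valued homomorphism $\lambda$. For $\lambda=\deg$ the twist replaces $\Phi$ by $(1+s)\Phi$. So $\beta_{\deg}$ is minus the natural map.

**Proposition 5.2.** *Assume (R1). Then $\ker(\Psi|B_L)=\mathcal U(Y_L)\otimes\mathbb Z_\ell$, and*
$$x_\xi\beta_H(\kappa)=\pm\operatorname{Reg}_\xi(\kappa)\quad\text{in }H\otimes\mathbb Z_\ell,$$
*with a sign depending only on $n$ and $\ell$. Moreover $\beta_{\deg}\otimes\mathbb Q$ is bijective.*

*Proof.* We drop $L$ from the notation. For $A=\mathbb Z/\ell^a$ or $\mathbb Q_\ell/\mathbb Z_\ell$, consider the Leray spectral sequence
$$E_2^{i,b}=H^i(X^\circ,j_!R^bf_*A)\Longrightarrow \mathbb H^{i+b}(A):=H^{i+b}(X^\circ,j_!Rf_*A).$$
We have $E_2^{i,b}=0$ for $i>2$. Also $E_2^{0,d+1}=0$, since $R^{d+1}f_*A$ is lisse for $\ell\ne p$ and zero for $\ell=p$. So there are edge maps
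$$\mathbb H^n(A)\to E_2^{1,d},\qquad E_2^{2,d}\hookrightarrow\mathbb H^{n+1}(A).$$
For $\psi\in H^1(U,\mathbb Z/\ell^a)$, cup product with $\psi$ on $\mathbb H^n(\mathbb Z/\ell^a)$ factors through these maps and $\psi\cup:E_2^{1,d}\to E_2^{2,d}$.

The group $H^{d+1}(Y_{\overline F},\mathbb Z_\ell)$ is torsion-free. For $\ell\ne p$ this follows from (R1) and Poincaré duality, and for $\ell=p$ the group is zero. Hence $\mathcal D$ is the quotient of $R^df_*(\mathbb Q_\ell/\mathbb Z_\ell)$ by a sheaf with finite support, and the two have the same $H^2$.

By duality $\mathbb H^{n+1}(\mathbb Q_\ell/\mathbb Z_\ell)^\vee=H^n(V,V_T;\mathbb Z_\ell(n))$. The second edge map thus gives a surjection
$$H^n(V,V_T;\mathbb Z_\ell(n))\to\ker\Psi,\qquad y\mapsto\bar y.$$

The first edge map takes $\delta_\xi$ to the coboundary of $[\xi]$, up to sign. For $\psi:H\to\mathbb Z/\ell^a$, the extension in 5.1 pushes out to the extension with class $\pm\psi$. So $\psi\beta_H$ is dual to cup product with $\pm\psi$. By (2.2.1),
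$$\psi(x_\xi\beta_H\bar y)=\pm\langle y,\psi\cup\delta_\xi\rangle=\pm\operatorname{inv}_\xi(\psi\cup y).$$
For the class $y$ of $\kappa$, this is the required formula.

Now take $\psi$ from the constant field. If $\beta_{\deg}\bar y=0$, all residues of $y$ over $S$ vanish, so $y$ is torsion by Theorem 3.3. As $B_L$ is torsion-free, Theorem 3.3 identifies $\ker\Psi$ as claimed. The same argument shows that $\beta_{\deg}$ is injective, and its source and target have equal rank. $\square$

**Lemma 5.3.** *Let $\xi_1,\dots,\xi_r$ be as in 1.7, with $\Gamma$ not necessarily abelian. Define $x_j:B_L\to\mathbb Z_\ell[\Gamma]$ by $x_j(b)=\sum_\sigma x_{\xi_j}(\sigma b)\sigma^{-1}$. Then $(x_1,\dots,x_r)$ is surjective if (R2) holds. For $\ell=p$ it always has finite cokernel.*

*Proof.* The dual map is the composite
$$(\mathbb Q_\ell/\mathbb Z_\ell)^{r|\Gamma|}\to H^0(\overline{X_L^\circ},j_*\mathcal D/j_!\mathcal D)\to H^1(\overline{X_L^\circ},j_!\mathcal D).$$
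The places $v_j$ split completely. So the first map is injective under (R2), and it has finite kernel for $\ell=p$.

An element of its image killed by the second map comes from a global section of $j_*\mathcal D$. This section has zero germs above a place of $S$ different from all the $v_j$. It is therefore generically zero on every component, and hence zero. $\square$

**Remark 5.4.** Take $L=F$ and $\ell=p$. By 5.2 and 5.3, the forms $\deg\operatorname{Reg}_{\xi_j}$ on $\mathcal U(Y)$ are linearly independent. They stay independent modulo almost every $\ell$. Condition (R1) holds for almost every $\ell$ by [7]. Under (R1), a relation modulo $\ell$ among the $[\xi_j]$ at one place gives a relation among these forms, by 5.2. So almost all primes are regular.

*Proof of Theorem 1.6.* Take $\ell=p$, and work in one factor $K_{\mathfrak p}$ of $K\otimes\mathbb Q_p$, with ring of integers $\mathcal O$. Let $B'$ be the functor of 4.2 for $V'$. By Lemma 4.1 and the Leray spectral sequence, $B'_L\otimes\mathbb Q$ is dual to $H^n_c(\overline{V'_L},\mathbb Q_p)$.

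Choose a stable $\mathcal O$-lattice $N$ in $e_\chi K_{\mathfrak p}[\Gamma]$, which is the dual of $\chi$. By Lemma 3.1(i) and Theorem 3.3, the generalized kernel of $\Psi$ on $B'(N)\otimes\mathbb Q$ equals its kernel, and this is $\mathcal U(Y',\chi)\otimes_KK_{\mathfrak p}$. Its dimension is $r$ by Proposition 4.3. Together with the separation claim of Theorem 3.3, this proves (i).

Put $\mathbf B=\varprojlim_aB'(N\otimes\mathcal O[\mathbb Z/p^a])$, where $\pi_1(U)$ maps to $\mathbb Z/p^a$ through $\lambda$. By Proposition 4.3 it is free over $\mathcal O[[s]]$, we have $\mathbf B/s\mathbf B=B'(N)$, and
$$\mathcal L_\lambda(s)=u_\lambda(s)\det(\Psi\mid\mathbf B).$$
Here $u_\lambda(0)=u_N(1)$ does not depend on $\lambda$.

Compute the determinant in a basis adapted to $B'(N)\otimes\mathbb Q=\ker\Psi\oplus\operatorname{im}\Psi$. This gives
$$\mathcal L_\lambda(s)=c'\det(\beta'_\lambda)s^r+O(s^{r+1}),$$
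where $c'$ is independent of $\lambda$ and $\beta'_\lambda$ is the connecting map for $B'$.

The natural map $B\to B'$ commutes with the connecting maps. The form $x_{\xi_j}\beta_{\deg}=\pm\deg\operatorname{Reg}_{\xi_j}$ kills the negligible elements of the $e_\chi$-part. Since $\beta_{\deg}$ and $\beta'_{\deg}$ are rationally bijective, the $x_{\xi_j}$ descend to a basis of the dual of $\operatorname{coker}(\Psi\mid B'(N)\otimes\mathbb Q)$.

By Proposition 5.2, $\det\beta'_\lambda$ is therefore a fixed multiple of $\det(\lambda(\operatorname{Reg}_{\xi_j}\kappa_i))$. This proves (ii) with some constant independent of $\lambda$. For $\lambda=\deg$ the determinant is $1$ and $\mathcal L_\lambda(s)=L(Y',\chi,1+s)$. So the constant is $c$. $\square$

*Proof of Theorem 1.8.* The matrix computation below is the one used for units in [3] and [4].

By 5.2 and 5.3, the forms $\deg\operatorname{Reg}_{\xi_j}$ give a surjection $\mathcal U\otimes\mathbb Q\to\mathbb Q[\Gamma]^r$. So every character of $\Gamma$ occurs in $\mathcal U$ with multiplicity at least $r$. By 4.3 and 5.2, this multiplicity is the order of vanishing at $t=1$ of the corresponding component of $\mathcal L^\Gamma(Y,1,t)$.

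Hence there is a unique $\epsilon\in\bigwedge^r(\mathcal U\otimes\mathbb Q)$ which satisfies (i) and has zero component at each character of multiplicity greater than $r$. Its integrality, and (ii), can be checked at one regular prime $\ell$ at a time.

The factorization of $\operatorname{Reg}_{\xi_j}$ through $\mathcal U$ follows from Proposition 5.2. We prove the congruence for any homomorphism $G_S\to G$ lifting $G_S\to\Gamma=G/H$, surjective or not.

On local factors of $\mathbb Z_\ell[G]$ where $J$ is the unit ideal there is nothing to prove. So fix a local factor $\bar\Lambda$ of $\mathbb Z_\ell[\Gamma]$ and the factor $\Lambda$ of $\mathbb Z_\ell[G]$ above it, and pass to the corresponding components of all modules.

By Lemma 5.3, $B_L$ has a basis whose first $r$ coordinate functions are $x_1,\dots,x_r$. Let $\bar\Psi_1,\dots,\bar\Psi_m$ be the rows of $\Psi$ in this basis. The first $r$ of them are zero. Every $\bar\Lambda$-linear form $\varphi$ on $\ker\Psi$ has an extension $\tilde\varphi$ to $B_L$, because $B_L/\ker\Psi$ is torsion-free. Define $\epsilon_\ell\in\bigcap^r\mathcal U\otimes\mathbb Z_\ell$ by
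$$\epsilon_\ell(\varphi_1\wedge\dots\wedge\varphi_r)=(\pm1)^r\,u_{\mathbb Z_\ell[\Gamma]}(1)\det(\tilde\varphi_1,\dots,\tilde\varphi_r,\bar\Psi_{r+1},\dots,\bar\Psi_m),$$
with the sign of Proposition 5.2.

Two extensions of $\varphi$ differ by an element of the rational span of the rows, so this is well defined. It does not depend on $G$. It vanishes at characters of multiplicity greater than $r$, since there the last $m-r$ rows are dependent.

Lift the basis to the free $\Lambda$-module $B(\Lambda)$. The first $r$ rows of $\Psi$ now have entries in $J$. So $\mathcal L^G(Y,1,1)=u_\Lambda(1)\det\Psi$ lies in $J^r$.

For $j\le r$, the $j$-th row modulo $J^2$ is a map $B_L\to J/J^2=\bar\Lambda\otimes H$. Its restriction to $\ker\Psi$ is $x_j\beta_H$. Expanding the determinant in these rows and using Proposition 5.2 gives the congruence in (ii), with $\epsilon_\ell$ in place of $\epsilon$.

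Apply this to $G=\Gamma\times\mathbb Z/\ell^a$, with second component $\deg$. Then $J^r/J^{r+1}=(\mathbb Z/\ell^a)[\Gamma]$, and the congruence says that $\epsilon_\ell$ satisfies (i) modulo $\ell^a$. As $a$ is arbitrary, $\epsilon_\ell=\epsilon$. $\square$

*Proof of Corollary 1.9.* By 5.2 and 5.3, $\deg\operatorname{Reg}_P$ is non-zero on $\mathcal U(Y,\chi)$. So $r\ge1$. If $r>1$, take $\kappa=0$. If $r=1$, take $\kappa\in e_\chi(\mathcal K(Y_L)\otimes K)$ with $\deg\operatorname{Reg}_P(\kappa)=c$.

Then $\operatorname{rec}_\infty\{\kappa\}_P$ and $\mathcal L_\infty(Y,\chi)'$ have the same degree. By Theorem 1.6 they have the same image under every $\lambda:G_\infty\to\mathbb Z_p$.

By class field theory, $G_\infty$ has an open subgroup which is the product of $\widehat{\mathbb Z}$ and the group of principal units of $F_\infty$. The latter is a product of copies of $\mathbb Z_p$. So these homomorphisms separate $G_\infty\otimes K$, into which $F^*_\infty\otimes K$ injects. $\square$

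## 6. Symbols with prescribed residues

The letters in this chapter are unrelated to those used earlier. The idea of proving a vanishing statement by expanding a sum of squares comes from Garland [8]. Counting four-cycles is a standard device from the theory of quasi-random graphs.

**Notation 6.1.** Let $Z$ be a smooth irreducible projective variety of dimension $m\geq1$ over $\overline{\mathbb F}_p$. Let $D$ be a simple normal crossings divisor such that every intersection of its components is irreducible or empty.

Call an ample line bundle, or a divisor of one of its sections, *large* if its global sections surject onto every subscheme of length at most $6$. A tuple of smooth divisors is *admissible* if they meet transversally and each is large or a component of $D$. The intersection $C_I$ of an admissible $(m-1)$-tuple $I$ is empty or an irreducible curve.

We identify a tuple with its wedge product in the exterior algebra of the $\mathbb Q$-vector space with basis the smooth divisors. Let $\partial$ be the antiderivation sending each of these divisors to $1$. A *cycle* is a finite sum
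$$z=\sum z_{x,I}\,x\otimes I\qquad(z_{x,I}\in\mathbb Q,\ x\in C_I)$$
over admissible $(m-1)$-tuples, such that $\sum z_{x,I}I=0$ and $(1\otimes\partial)z=0$.

A point $x\in C_I$ and an ordering $(A_1,\dots,A_{m-1})$ of $I$ give a flag $Z\supset A_1\supset A_1\cap A_2\supset\dots\supset C_I\ni x$. Let $\operatorname{fl}(x\otimes I)$ be the alternating sum of these flags over all orderings.

We consider rational combinations $\kappa$ of symbols $\{g_1,\dots,g_m\}$, where the entries of each symbol are units outside some simple normal crossings divisor. We say that $\kappa$ *realizes* $z$ if $\partial_P\kappa$ is the coefficient of $P$ in $\operatorname{fl}(z)$, for every flag $P$ of smooth subvarieties of $Z$.

For an admissible $m$-tuple $A$ put $b(A)=\sum_{x\in\bigcap A}x\otimes\partial A$, and extend $b$ linearly. Suppose that the divisors of $g_1,\dots,g_m$ are combinations of the members of one admissible tuple. Then
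$$b(\operatorname{div}g_1\wedge\dots\wedge\operatorname{div}g_m)\tag{6.1.1}$$
is a cycle, since the coefficient of each $I$ is a principal divisor on $C_I$. It is realized by $\pm\{g_1,\dots,g_m\}$, since the iterated residue is the determinant of the multiplicities.

**Theorem 6.2.** *Every cycle can be realized.*

**Notation 6.3.** Fix an admissible tuple $J$ whose intersection $Z'$ has dimension $s\ge1$. Fix the spaces of sections $E_1,\dots,E_s$ of $s$ large line bundles on $Z$. These data descend to a finite field. Let $\mathbb F$ be an extension of it with $Q$ elements. In all sums and means $\mathbb E$, sections and points are $\mathbb F$-rational. The estimates are for $Q\to\infty$, uniformly in all further choices.

A family of sections is *admissible* if its divisors, together with $J$, form an admissible tuple. For admissible $a=(a_1,\dots,a_s)\in\prod E_i$, the zero set $Z(a)\subset Z'$ consists of a fixed number $e$ of geometric points. Put $w(a)=1$ if $a$ is admissible and all these points are $\mathbb F$-rational, and $w(a)=0$ otherwise.

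Write $a_{\hat\imath}$ for $a$ with $a_i$ omitted. For a set $\Sigma\subset Z'(\mathbb F)$ with $\rho\in\{1,2\}$ elements, let $E_i^\Sigma$ be the space of sections vanishing on $\Sigma$. Put $w_\rho=1/(e-\rho)!$.

**Lemma 6.4.** *(i) Fix an admissible family $a_{\hat\imath}$ vanishing on $\Sigma$. The mean of $w$ over $a_i\in E_i^\Sigma$ is $w_\rho+o(1)$.*

*(ii) Let $i\ne k$, and fix an admissible family $(a_l)_{l\ne i,k}$ vanishing on $\Sigma$. For all real functions $u$ on $E_i^\Sigma$ and $v$ on $E_k^\Sigma$,*
$$\big|\mathbb E[(w-w_\rho)\,u(a_i)v(a_k)]\big|\le o(1)\,(\mathbb Eu^2)^{1/2}(\mathbb Ev^2)^{1/2}.$$

*Proof.* By largeness and the dimension count in Bertini's theorem, admissibility is a dense open condition on the varying sections. We also use that a linear system on a smooth curve which separates subschemes of length two has reduced general member.

(i) Let $C\subset Z'$ be the curve cut out by $a_{\hat\imath}$. The divisors $\operatorname{div}(a_i|_C)-\Sigma$ form a generically étale covering of $E_i^\Sigma$ of degree $e-\rho$. We claim that its geometric monodromy group is the full symmetric group.

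It is doubly transitive. Indeed, the variety of sections with two distinct marked residual zeros is a vector bundle over $C^2$ minus the diagonal, and so is irreducible.

Next choose $z\in C-\Sigma$ and a general $a_i\in E_i^\Sigma$ tangent to $C$ at $z$. Its residual divisor has one double point and is otherwise reduced. The total space of the covering is smooth, being a vector bundle over $C$. So over the strict henselization at $a_i$, the covering is the union of trivial sheets and one irreducible double cover. This supplies a transposition, and the claim follows.

The variety of orderings of the residual zeros is thus geometrically irreducible, and the Lang–Weil estimate gives (i). The estimate is uniform because these varieties lie in finitely many algebraic families, independent of $\mathbb F$.

(ii) Over the space of quadruples $(a_i,a_i',a_k,a_k')$ there are four such coverings, one for each pair consisting of a section in $E_i^\Sigma$ and a section in $E_k^\Sigma$. Each has full symmetric monodromy.

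Fix general $a_i,a_i',a_k'$, and let $C,C'$ be the curves defined by $a_i,a_i'$. Take a general $a_k\in E_k^\Sigma$ tangent to $C$ at a point of $C-C'$. We have imposed at most four conditions. By largeness its residual divisor on $C'$ is reduced, and on $C$ it has exactly one double point.

So the joint monodromy group contains an element $(\tau,1,1,1)$ with $\tau$ a transposition. By conjugation and symmetry it is the product of the four symmetric groups. Lang–Weil now gives, with $h=w-w_\rho$,
$$\mathbb E\big[h(a_i,a_k)h(a_i,a_k')h(a_i',a_k)h(a_i',a_k')\big]=o(1).$$
Two applications of the Cauchy–Schwarz inequality yield (ii). $\square$

For admissible $a$ and rational $x\in Z(a)$, put
$$[x;a]=\big((x,a_{\hat1}),\dots,(x,a_{\hat s})\big).$$
This is a vector in the direct sum, over $i$, of the $\mathbb Q$-vector spaces with basis the pairs $(x,a_{\hat\imath})$.

**Proposition 6.5.** *For large $Q$, every $[x;a]$ is a rational combination of the vectors $\sum_{y\in Z(a')}[y;a']$ with $w(a')=1$.*

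*Proof.* Give the $i$-th summand the standard inner product divided by $|E_i(\mathbb F)|$. Let $\nu=\sum g^x(a)[x;a]$ be orthogonal to all the stated vectors. We must show that $\nu=0$.

Extend $g^x$ by zero, and let $\psi_i^x(a_{\hat\imath})$ be its mean over $a_i\in E_i^{\{x\}}$. The coordinates of $\nu$ are these numbers multiplied by $|E_i(\mathbb F)|/Q$. Let $1_x(a)$ be the indicator that all the $a_i$ vanish at $x$.

Orthogonality says that $\sum_{x,i}1_x\psi_i^x=0$ wherever $w=1$. Squaring and averaging over $\prod E_i$, we get
$$0=\sum_{i,k}\sum_{x,y}\mathbb E[w\,1_x1_y\,\psi_i^x\psi_k^y].\tag{6.5.1}$$
Put $\|\psi\|^2=\sum_{i,x}\mathbb E[1_x(\psi^x_i)^2]$.

An admissible $a_{\hat\imath}$ defines a curve with $O(Q)$ rational points. A section $a_i$ vanishing at $x$ vanishes at any given other point with probability $1/Q$. Hence
$$\sum_{i,x,y}\mathbb E[1_x1_y(\psi_i^x)^2]=O(\|\psi\|^2).$$
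By Lemma 6.4, using (i) for $i=k$ and (ii) for $i\ne k$, we may therefore replace $w$ in (6.5.1) by $w_1$ when $x=y$ and by $w_2$ when $x\ne y$. The total error is $o(1)\|\psi\|^2$. There are four kinds of terms.

*Terms with $i=k$ and $x=y$.* These sum to $w_1\|\psi\|^2$.

*Terms with $i=k$ and $x\ne y$.* These sum to
$$w_2Q^{-2}\sum_i\mathbb E\Big[\Big(\sum_x\psi_i^x\Big)^2-\sum_x(\psi_i^x)^2\Big]\ge-w_2Q^{-1}\|\psi\|^2.$$

For $i\ne k$, condition on the other sections. We may assume that they are admissible, so they cut out a surface with $O(Q^2)$ rational points. Now $u^x=\psi_i^x$ is a function on $E_k^{\{x\}}$, and $v^x=\psi_k^x$ is a function on $E_i^{\{x\}}$. They have the same mean $\mu_x$, namely the mean of $g^x$ over both variables. Their contribution to $\|\psi\|^2$ is
$$\eta^2=Q^{-2}\sum_x\big(\mathbb E(u^x)^2+\mathbb E(v^x)^2\big).$$

*Terms with $i\ne k$ and $x=y$.* These sum to $w_1Q^{-2}\sum_x\mu_x^2\ge0$.

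*Terms with $i\ne k$ and $x\ne y$.* Let $u^x_y$ be the mean of $u^x$ on $E_k^{\{x,y\}}$, and define $v^x_y$ likewise. The terms sum to $w_2Q^{-4}\sum_{x\ne y}u_y^xv_x^y$.

On $E_k^{\{x\}}$ the functions $Q\cdot1_{a_k(y)=0}-1$, for $y\ne x$, are orthogonal with mean square $Q-1$. Bessel's inequality gives
$$\sum_{y\ne x}(u_y^x-\mu_x)^2\le Q\,\mathbb E(u^x)^2,$$
and similarly for $v$. Also $Q^{-4}\sum_{x\ne y}\mu_x^2=O(\eta^2)$. By Cauchy–Schwarz,
$$Q^{-4}\sum_{x\ne y}u^x_yv^y_x=Q^{-4}\sum_{x\ne y}\mu_x\mu_y+O(Q^{-1/2})\eta^2\ge-O(Q^{-1/2})\eta^2.$$

Averaging over the other sections and adding, we obtain $0\ge(w_1-o(1))\|\psi\|^2$. So $\psi=0$ for large $Q$. $\square$

*Proof of Theorem 6.2.* Define the *level* of a cycle as the largest number of non-large members of a tuple occurring in it. We use induction on the level $j$.

Given $z$, choose a general hypersurface section $B$ of high degree through all the points occurring in $z$. Then $(B,I)$ is admissible for every $I$ occurring in $z$. Since $(1\otimes\partial)z=0$,
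$$z=\sum z_{x,I}\,x\otimes\partial(B\wedge I).$$
The coefficients of each $I$ sum to zero. It therefore suffices to realize cycles of the form
$$u=(x-y)\otimes\partial(J\wedge A_1^0\wedge\dots\wedge A_s^0).$$
Here $J=(D_1,\dots,D_j)$ consists of non-large divisors, $s=m-j\ge1$, each $A_i^0=\operatorname{div}a_i^0$ is large, and $x,y\in Z(a^0)$.

Proposition 6.5 gives rational numbers $c_a$ with
$$[x;a^0]-[y;a^0]=\sum_ac_a\sum_{x'\in Z(a)}[x';a].\tag{6.5.2}$$
Summing over the points shows that $\sum_{a_i}c_a=0$ for each $i$ and each fixed $a_{\hat\imath}$.

Choose general sections $t_i\in E_i$ over $\overline{\mathbb F}_p$. Choose functions $f_l$ with $\operatorname{div}f_l=D_l+D_l'-D_l''$, where $D_l',D_l''$ are general large divisors. By Bertini's theorem the new divisors, together with $J$ and any one of the finitely many $a$ that occur, form an admissible tuple.

By (6.1.1), the element
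$$\pm\sum_ac_a\{f_1,\dots,f_j,a_1/t_1,\dots,a_s/t_s\}$$
realizes a cycle $u'$. All terms involving some $\operatorname{div}t_i$ cancel, because $\sum_{a_i}c_a=0$. Hence
$$u'=\sum_ac_a\,b(\operatorname{div}f_1\wedge\dots\wedge\operatorname{div}f_j\wedge\operatorname{div}a_1\wedge\dots\wedge\operatorname{div}a_s).$$
By (6.5.2), the terms of $u$ and $u'$ whose tuple contains all of $J$ agree. So $u=u'$ if $j=0$. Otherwise $u-u'$ is a cycle of level less than $j$, and the induction hypothesis applies. $\square$

## References

[1] P. Berthelot and A. Ogus, *Notes on crystalline cohomology*, Princeton University Press, 1978.

[2] A. Besser and W. Raskind, *Toric regulators*, arXiv:1910.06877.

[3] D. Burns, *Congruences between derivatives of geometric $L$-functions*, Invent. Math. **184** (2011).

[4] D. Burns, M. Kurihara and T. Sano, *On zeta elements for $\mathbb G_m$*, Doc. Math. **21** (2016).

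[5] A. J. de Jong, *Smoothness, semi-stability and alterations*, Publ. Math. IHÉS **83** (1996).

[6] M. Emerton and M. Kisin, *Unit $L$-functions and a conjecture of Katz*, Ann. of Math. **153** (2001).

[7] O. Gabber, *Sur la torsion dans la cohomologie $l$-adique d'une variété*, C. R. Acad. Sci. Paris **297** (1983).

[8] H. Garland, *$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups*, Ann. of Math. **97** (1973).

[9] T. Geisser, *Duality via cycle complexes*, Ann. of Math. **172** (2010).

[10] T. Geisser and M. Levine, *The $K$-theory of fields in characteristic $p$*, Invent. Math. **139** (2000).

[11] H. Gillet and C. Soulé, *Descent, motives and $K$-theory*, J. reine angew. Math. **478** (1996).

[12] B. Gross, *On the values of abelian $L$-functions at $s=0$*, J. Fac. Sci. Univ. Tokyo **35** (1988).

[13] D. Hayes, *The refined $\mathfrak p$-adic abelian Stark conjecture in function fields*, Invent. Math. **94** (1988).

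[14] L. Illusie, *Complexe de de Rham–Witt et cohomologie cristalline*, Ann. Sci. École Norm. Sup. **12** (1979).

[15] U. Jannsen, S. Saito and K. Sato, *Étale duality for constructible sheaves on arithmetic schemes*, J. reine angew. Math. **688** (2014).

[16] K. Kato, *A Hasse principle for two dimensional global fields*, J. reine angew. Math. **366** (1986).

[17] N. Katz and W. Messing, *Some consequences of the Riemann hypothesis for varieties over finite fields*, Invent. Math. **23** (1974).

[18] S. Kondo and S. Yasuda, *On the second rational $K$-group of an elliptic curve over global fields of positive characteristic*, Proc. London Math. Soc. **102** (2011).

[19] S. Kondo and S. Yasuda, *Zeta elements in the $K$-theory of Drinfeld modular varieties*, Math. Ann. **354** (2012).

[20] A. Pál, *On the kernel and the image of the rigid analytic regulator in positive characteristic*, Publ. RIMS **46** (2010), 255–288.

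[21] A. Pál, *The rigid analytical regulator and $K_2$ of Drinfeld modular curves*, Publ. RIMS **46** (2010), 289–334.

[22] K. Rubin, *A Stark conjecture "over $\mathbb Z$" for abelian $L$-functions with multiple zeros*, Ann. Inst. Fourier **46** (1996).

[23] V. Voevodsky, *On motivic cohomology with $\mathbb Z/l$-coefficients*, Ann. of Math. **174** (2011).
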